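\documentclass[11pt, leqno]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{THM}{\textbf{Theorem}}[section]
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CON}[THM]{\textbf{Conjecture}}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\df}{def}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\begin{document}
\title{A short proof of the overfull conjecture for graphs of even order and large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A simple graph $G$ has no edge coloring with $\Delta(G)$ colors if it contains an overfull subgraph, that is, a subgraph $H$ with more than $\Delta(G)\lfloor |V(H)|/2\rfloor$ edges. Plantholt and Shan proved that this is the only obstruction when $G$ has $2n$ vertices and minimum degree at least $(1+\ve)n$, where $\ve>0$ is fixed and $n$ is large. They also showed that an optimal coloring of such a graph can be found in polynomial time. We give a short proof of both statements that quotes only the edge coloring theorems of Vizing and K\"onig. The idea is to split the vertices into two halves that can be given the same number of edges by adding edges at a single vertex. One coloring procedure then works for every degree sequence.

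\vspace{2mm}

\section{Introduction}

Graphs in this paper are finite and simple; multigraphs may have parallel edges but have no loops. For a multigraph $G$, we write $e(G)$ for its number of edges, $\delta(G)$ and $\Delta(G)$ for its minimum and maximum degree, and $\mu(G)$ for the largest number of edges joining two vertices. The degree of a vertex $v$ is $d_G(v)$, and $d_G(v,A)$ counts the edges joining $v$ to vertices of a set $A$. The multigraph induced on $A$ is $G[A]$. For disjoint sets $A$ and $B$, the bipartite multigraph on $A\cup B$ formed by the edges between them is $G[A,B]$.

An \emph{edge $k$-coloring} of $G$ is a partition of $E(G)$ into $k$ possibly empty matchings, the \emph{color classes}. The least $k$ for which one exists is the \emph{chromatic index} $\chi'(G)$. By a theorem of Vizing~\cite{Vizing} and Gupta~\cite{Gupta}, the chromatic index of a graph $G$ is $\Delta(G)$ or $\Delta(G)+1$, and Holyer~\cite{Holyer} proved that deciding between the two values is NP-complete. A subgraph $H$ of $G$ is \emph{$\Delta(G)$-overfull} if $\Delta(H)=\Delta(G)$ and $e(H)>\Delta(G)\lfloor |V(H)|/2\rfloor$. Such a subgraph has too many edges to be covered by $\Delta(G)$ matchings, so it forces the larger value. Chetwynd and Hilton~\cite{CH} conjectured a converse.

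\begin{CON}[Overfull conjecture]
If a graph $G$ with $\Delta(G)>|V(G)|/3$ has no $\Delta(G)$-overfull subgraph, then $\chi'(G)=\Delta(G)$.
\end{CON}

For large regular graphs of order $2n$ and degree at least $(1+\ve)n$, this was proved by H\"aggkvist (unpublished) and by Perkovi\'c and Reed~\cite{PR}. Vaughan~\cite{Vaughan} simplified the latter proof and extended it to multigraphs. Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} removed the $\ve$ when they proved the 1-factorization conjecture for large graphs. Without regularity, Plantholt~\cite{Plantholt} settled graphs of even order with $\delta(G)\ge \sqrt7\,|V(G)|/3$. Our subject is the following theorem of Plantholt and Shan.

\begin{THM}[\cite{PS}]\label{thm:main}
Given $0<\ve<1$, there is an integer $n_0$ with the following property. A graph $G$ of order $2n\ge n_0$ with $\delta(G)\ge(1+\ve)n$ satisfies $\chi'(G)=\Delta(G)$ exactly when it has no $\Delta(G)$-overfull subgraph. Moreover, an edge $\chi'(G)$-coloring of any graph with this order and minimum degree can be found in polynomial time.
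\end{THM}

The original proof deletes matchings and spanning linear forests from $G$ until one of three degree patterns appears. It uses Dirac's theorem, Hakimi's theorem on degree sequences, a path-cover lemma and a description of the overfull subgraphs. It then carries the three patterns through the coloring scheme of~\cite{PR,Vaughan}.

Stronger characterizations are now known for large graphs. Shan~\cite{ShanOdd} treated odd order. Chen, McDonald and Shan~\cite{CMS} assumed only $\Delta(G)\ge(1+\ve)|V(G)|/2$, and Chen, Folz and Shan~\cite{CFS} proved the conjecture down to a sharp bound near $|V(G)|/4$. The last two proofs rest on a bound of Cao and Chen for the average degree of critical graphs. In addition, \cite{CMS} uses the regularity lemma and robust expanders, and \cite{CFS} develops two further theorems on constructing and extending partial colorings.

In this paper we prove Theorem~\ref{thm:main} without any of these tools. The algorithm is deterministic, and the argument needs only $\delta(G)\ge n+160n^{7/8}$. We add edges to $G$, without raising its maximum degree, until the following result applies.

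\begin{THM}\label{thm:halves}
Let $k\ge b\ge 40$ be integers. Let $G$ be a multigraph whose vertex set is partitioned into sets $A$ and $B$ of size $n$ such that $H=G[A,B]$ is simple. Suppose that
\begin{enumerate}[(a)]
\item $G[A]$ and $G[B]$ have edge $k$-colorings, and $e(G[A])=e(G[B])\ge kn/2-b^2/40$,
\item $\delta(H)\ge n/2+5b$,
\item $\delta(G)\ge k+5b$.
\end{enumerate}
Then $\chi'(G)=\Delta(G)$. From the colorings in (a), an edge $\Delta(G)$-coloring of $G$ can be found in polynomial time.
\end{THM}

The proof of Theorem~\ref{thm:halves} follows the scheme of Perkovi\'c and Reed in Vaughan's form. Two devices are taken from~\cite{PS}: joining vertices that miss a common color, and moving a missing color away from a troublesome vertex along a path of length two. Pairing vertices in order of degree appears in~\cite{ShanTowards}, and adding edges to one side of a bipartition appears in~\cite{HMS}. The new ingredient is the choice of the bipartition and of the added star in Steps~1 and~2 of Section~\ref{sec:main}. It replaces all the reductions of~\cite{PS}, and it allows the coloring procedure to ignore the degree sequence.

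Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:halves}, and Section~\ref{sec:halves} proves the latter.

\section{Notation and preliminaries}\label{sec:prelim}

The \emph{deficiency} of a vertex $v$ in a graph $G$ is $\df(v)=\Delta(G)-d_G(v)$, and $\df(X)=\sum_{v\in X}\df(v)$ for $X\subseteq V(G)$. In an edge coloring, a color is \emph{missing} at $v$ if no edge at $v$ has that color. A coloring is \emph{equalized} if the sizes of any two color classes differ by at most one.

We quote two classical theorems. Their standard proofs construct the colorings in polynomial time; see~\cite{SSTF}.

\begin{THM}[\cite{Vizing,Gupta}]\label{thm:vizing}
If $G$ is a multigraph, then $\chi'(G)\le\Delta(G)+\mu(G)$.
\end{THM}

\begin{THM}[\cite{Konig}]\label{thm:konig}
If $G$ is a bipartite multigraph, then $\chi'(G)=\Delta(G)$.
\end{THM}

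The four lemmas below are known or routine. We include proofs, each of which is a polynomial time algorithm.

\begin{LEM}[\cite{McDiarmid}]\label{lem:equal}
A multigraph with an edge $k$-coloring has an equalized edge $k$-coloring.
\end{LEM}

\pf If one class has at least two more edges than another, some component of their union is a path with more edges from the larger class. Swapping the two colors on this path lowers the sum of the squares of the class sizes. Repeat as long as possible. \qed

\begin{LEM}\label{lem:matching}
A bipartite graph with two parts of size $m$ and minimum degree at least $m/2$ has a perfect matching.
\end{LEM}

\pf Let $M$ be a maximal matching, and suppose that $u$ and $v$ are uncovered vertices in different parts. Each of them has a neighbor on at least $m/2$ edges of $M$, and $|M|<m$. So some $u'v'\in M$ has $uv'$ and $u'v$ as edges. Replace $u'v'$ by these two edges, and repeat. \qed

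\medskip
Versions of the next lemma are proved with the Chernoff bound in~\cite{Vaughan,ShanQuasi}. We use the fourth moment and the standard method of conditional expectations.

\begin{LEM}\label{lem:partition}
Let $G$ be a graph whose $2n$ vertices are divided into $n$ pairs. Then there is a set $A$ containing exactly one vertex of each pair such that $|d_G(v,A)-d_G(v)/2|\le n^{3/4}$ for every vertex $v$.
\end{LEM}

\pf Choose the vertex of the $i$th pair by a uniform random sign $s_i$, independently for each $i$. Then $X_v=2d_G(v,A)-d_G(v)$ has the form $\sum_i c_{v,i}s_i$ with $c_{v,i}\in\{-1,0,1\}$. Suppose that some signs have been fixed, that they contribute $a$ to $X_v$, and that $m$ nonzero terms remain. The conditional expectation of $X_v^4$ is then $a^4+6a^2m+3m^2-2m$. In particular, the expectation of $\sum_vX_v^4$ is initially at most $6n^3$. Fix the signs one at a time without increasing this expectation. At the end, $|X_v|\le(6n^3)^{1/4}<2n^{3/4}$ for all $v$. \qed

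\medskip
The last lemma is a weak form of the inequality $\chi'(R)\le\Delta(R)+\mu(R-x)$ from~\cite{CMS}.

\begin{LEM}\label{lem:bundle}
If a multigraph $R$ is obtained from a graph $J$ by adding $p$ edges between two vertices $x$ and $z$, then $\chi'(R)\le\Delta(R)+4$.
\end{LEM}

\pf Let $D=\Delta(R)$, so that $p\le D$. Color the edges of $J-\{x,z\}$ with $D+1$ colors by Theorem~\ref{thm:vizing}, and put one added edge into each of the first $p$ classes. Deleting these $p$ matchings from $R$ leaves a simple graph. In it, $x$ and $z$ have degree at most $D-p$, and every other vertex has degree at most $(D+1-p)+2$. By Theorem~\ref{thm:vizing}, it can be colored with $D-p+4$ new colors. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\pf Write $V=V(G)$ and $\Delta=\Delta(G)$, and set
$$
t=\lceil n^{3/4}\rceil,\qquad b=\lceil 15\sqrt{nt}\,\rceil,\qquad k=\lceil\Delta/2\rceil+6t.
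$$
For large $n$ we have $10b+6t\le160n^{7/8}\le\ve n$. All we use about the minimum degree is
\begin{equation}\label{eq:delta}
\delta(G)\ge n+10b+6t.
\end{equation}
Since $\Delta<2n$, every deficiency is less than $n$, and $n/2\le k\le n+6t$.

For every vertex $x$,
$$
e(G-x)=(n-1)\Delta+\df(x)-\df(V)/2.
$$
If $\df(x)>\df(V)/2$, then $G-x$ has more than $(n-1)\Delta$ edges. Its average degree then exceeds $\Delta-1$, so it is $\Delta$-overfull. In this case $\chi'(G)=\Delta+1$, and Theorem~\ref{thm:vizing} supplies an optimal coloring. It therefore suffices to find an edge $\Delta$-coloring of $G$ in polynomial time under the assumption
\begin{equation}\label{eq:half}
\df(x)\le\df(V)/2\quad\text{for every }x\in V.
\end{equation}
In what follows, deficiencies always refer to the original graph $G$.

\begin{center}
Step 1: Choosing $A$ and $B$
\end{center}

Let $T=\{v\in V:\df(v)>t\}$. Put $S=T$ if $|T|\le2t$, and $S=\emptyset$ otherwise. Pair each vertex of $S$ with its own vertex of $V\setminus T$, and call these pairs \emph{special}. List the remaining vertices by non-increasing deficiency, and pair the first with the second, the third with the fourth, and so on.

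Take $A$ from Lemma~\ref{lem:partition} and let $B=V\setminus A$. As long as exchanging the two vertices of some special pair lowers $|\df(A)-\df(B)|$, make that exchange. This stops after at most $n^2$ exchanges. There are at most $2t$ special pairs, so the final partition satisfies
\begin{equation}\label{eq:split}
d_G(v)/2-3t\ \le\ d_G(v,A),\ d_G(v,B)\ \le\ d_G(v)/2+3t\quad\text{for every }v\in V.
\end{equation}
Name the parts so that $\df(A)\ge\df(B)$. Summing degrees over each part gives
$$
\df(A)-\df(B)=2p,\quad\text{where }p=e(G[B])-e(G[A]).
$$
Let $x$ be a vertex of largest deficiency in $A$. We claim that
\begin{equation}\label{eq:large}
\df(z)\ge2p\quad\text{for every }z\in(S\cap A)\cup\{x\}.
\end{equation}

Let $z\in S\cap A$ have partner $z'$, and put $g=\df(z)-\df(z')>0$. Exchanging $z$ and $z'$ gives no improvement, so $|2p-2g|\ge2p$. Hence $\df(z)\ge g\ge2p$. This also proves the claim for $x$, unless $S\cap A=\emptyset$. In that case every special pair contributes negatively to $\df(A)-\df(B)$. Let $u_1v_1,u_2v_2,\ldots$ be the other pairs in the order in which they were formed, with $u_i\in A$. As $\df(v_i)\ge\df(u_{i+1})$, we get
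$$
2p\le\sum_i\big(\df(u_i)-\df(v_i)\big)\le\df(u_1)\le\df(x).
$$
This proves~\eqref{eq:large}. In particular, $p<n/2$.

\begin{center}
Step 2: Adding a star to $G[A]$
\end{center}

We add $p$ edges from $x$ to $A\setminus\{x\}$, allowing parallel edges. Let
$$
q=\sum_{v\in A\setminus\{x\}}\min\{\df(v),t\}.
$$
If $q\ge p$, distribute the new edges so that each $v\in A\setminus\{x\}$ receives at most $\min\{\df(v),t\}$ of them.

Suppose that $q<p$. By~\eqref{eq:half}, we have $\df(A\setminus\{x\})\ge\df(A)-\df(V)/2=p>q$, so some $z\in A\setminus\{x\}$ belongs to $T$. Also $|T|\le2t$, since otherwise the first $t$ pairs lie in $T$ and $q\ge(t-1)t>p$. Thus $z\in S\cap A$, and we let all $p$ new edges join $x$ and $z$.

Call the resulting multigraph $G_1$. Then $e(G_1[A])=e(G_1[B])$. By~\eqref{eq:large}, in either case each vertex $v$ has gained at most $\min\{\df(v),\df(v)/2+t\}$ edges. Hence $\Delta(G_1)=\Delta$. By~\eqref{eq:split}, the degree of $v$ in $G_1[A]$ or $G_1[B]$ is at most
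$$
d_G(v)/2+3t+\df(v)/2+t=\Delta/2+4t.
$$
The graph $G_1[B]$ is simple. The multigraph $G_1[A]$ either has multiplicity at most $t+1$ or has the form in Lemma~\ref{lem:bundle}. By Theorem~\ref{thm:vizing} and that lemma, both have edge $k$-colorings, and we fix one of each.

\begin{center}
Step 3: Filling the color classes
\end{center}

Call a vertex \emph{open} if its degree in the current multigraph is less than $\Delta$. As long as each of $A$ and $B$ contains two open vertices with a common missing color, join the two in $A$ and the two in $B$, giving each new edge a color missing at both its ends. Let $G^*$ be the final multigraph. Then $\Delta(G^*)=\Delta$, and $G^*[A]$ and $G^*[B]$ are edge $k$-colored and have equally many edges.

In one of the two parts, say $X$, each color is missing at no more than one open vertex. A vertex of $X$ that is not open has degree $\Delta$. By~\eqref{eq:split} it has degree at least $\Delta/2-3t$ in $G^*[X]$, so it misses at most $9t+1$ colors. Counting missing colors over $X$ gives
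$$
kn-2e(G^*[X])\le k+(9t+1)n\le10nt\le b^2/20.
$$
This is condition (a) of Theorem~\ref{thm:halves}. No edge was added between $A$ and $B$, so $G^*[A,B]$ is simple, and \eqref{eq:delta} and~\eqref{eq:split} give
$$
\delta(G^*[A,B])\ge\delta(G)/2-3t\ge n/2+5b,\qquad \delta(G^*)\ge\delta(G)\ge k+5b.
$$
Finally, $k\ge b\ge40$ for large $n$. Theorem~\ref{thm:halves} now yields an edge $\Delta$-coloring of $G^*$, and so of $G$. Each step above takes polynomial time. \qed

\section{Proof of Theorem~\ref{thm:halves}}\label{sec:halves}

\pf Let $R=G[A]\cup G[B]$. We construct, one after another, $k+2b$ edge-disjoint perfect matchings of $G$ whose union contains $E(R)$. Deleting them leaves a bipartite graph of maximum degree $\Delta(G)-k-2b$, so Theorem~\ref{thm:konig} then completes an edge $\Delta(G)$-coloring.

An edge of $H$ is \emph{used} if it lies in one of the perfect matchings completed so far, and \emph{free} otherwise. A vertex is \emph{busy} if it is incident with at least $b$ used edges.

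\begin{center}
Step 1: The first $k$ perfect matchings
\end{center}

Let $h=kn-2e(G[A])$, so that $h\le b^2/20$. Equalize the colorings of $G[A]$ and $G[B]$ by Lemma~\ref{lem:equal}. The two multigraphs have equally many edges, so we can pair up their color classes by size. This partitions $E(R)$ into matchings $M_1,\ldots,M_k$, where $M_i$ leaves the same number $h_i$ of vertices uncovered in $A$ and in $B$. We have
$$
\sum_{i=1}^kh_i=h\quad\text{and}\quad h_i\le h/k+2\le b/20+2.
$$

For $i=1,\ldots,k$ in turn, we make $M_i$ into a perfect matching by $h_i$ \emph{augmentations}. Each augmentation will add five free edges and \emph{discard} four edges of $M_i$, two from each part, none of which has a busy end. These rules guarantee the following throughout Step~1 and at its end.
\begin{enumerate}[(i)]
\item Each part contains at most $b/4$ busy vertices.
\item Each vertex is incident with at most $b$ discarded edges.
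\item Each vertex is incident with at least $4b$ free edges, and with more than $n/2+4b$ free edges if it is not busy.
\end{enumerate}

Indeed, at most $5h\le b^2/4$ edges are used, which gives (i). When an edge at $v$ is discarded, $v$ is not busy, and the matching will cover $v$ by an edge of $H$ once it is complete. So $v$ is busy after $b$ discards, which gives (ii). The $i$th perfect matching covers $v$ by an edge of $H$ only if $M_i$ leaves $v$ uncovered or the edge of $M_i$ at $v$ is discarded. Hence at most $k-d_R(v)+b$ edges at $v$ are used, and at least $d_G(v)-k-b\ge4b$ are free by (c). The second half of (iii) follows from (b).

It remains to find the augmentations. Let $M$ be the current matching obtained from $M_i$. Call a vertex not covered by $M$ a \emph{hole}, and call an edge of $M\cap M_i$ \emph{loose} if neither of its ends is busy. At most $2h_i$ edges of $M_i$ are discarded from each part. So by (i), the number of vertices in each part that lie on no loose edge is at most
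$$
h_i+4h_i+2\cdot b/4\le3b/4+10\le b.
$$
If $u$ is a hole, $uv$ is free and $vw$ is loose, we can discard $vw$ and add $uv$ to $M$. This \emph{moves} the hole from $u$ to $w$. The new hole $w$ is not busy and lies in the part opposite to $u$. Since $H$ is simple, different free edges $uv$ give different vertices $w$. By (iii), every hole can be moved, and a hole that is not busy can be moved to more than $n/2$ vertices.

Take one hole in $A$ and one in $B$. Move the first once and the second twice. We obtain two holes $u,u'\in B$, neither of them busy. Now $u$ can be moved to more than $n/2$ vertices of $A$, and $u'$ is joined by free edges to more than $n/2$ vertices of $A$. Choose a vertex $w$ of both kinds, move $u$ to $w$, and add $wu'$ to $M$. This augmentation obeys the rules and reduces the number of holes in each part by one.

\begin{center}
Step 2: Covering the discarded edges
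\end{center}

The discarded edges form two multigraphs, one on $A$ and one on $B$. Each has $2h$ edges and, by (ii), maximum degree at most $b$. Color each greedily with $2b$ colors, equalize the colorings, and pair up the classes by size. This partitions the discarded edges into matchings $N_1,\ldots,N_{2b}$. Each $N_j$ has equally many edges in the two parts, and at most $h/b+1\le b/20+1$ in either.

Let $W$ be the set of vertices that are busy at the end of Step~1, so that $|W|\le b/2$ by (i). We extend $N_1,\ldots,N_{2b}$ in turn to perfect matchings by adding free edges. This uses at most $2b$ further edges at each vertex. So by (iii), throughout this step every vertex is incident with at least $2b$ free edges, and every vertex outside $W$ with more than $n/2+2b$.

To extend $N_j$, first go through the vertices of $W$ and match each one that is still uncovered to an uncovered vertex by a free edge. This is possible, because the matching never covers more than
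$$
2(b/20+1)+b/2\le b
$$
vertices of either part. The vertices now left uncovered avoid $W$ and are equally divided between $A$ and $B$. The free edges between them form a bipartite graph of minimum degree greater than $n/2$. By Lemma~\ref{lem:matching}, this graph has a perfect matching, which completes the extension of $N_j$.

Every edge of $R$ now lies in exactly one of the $k+2b$ perfect matchings, and every edge of $H$ in at most one, as required. Apart from Theorem~\ref{thm:konig} and Lemmas~\ref{lem:equal} and~\ref{lem:matching}, the construction consists of greedy choices, so it runs in polynomial time. \qed

\end{document}
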